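# The spectrum of sparse random graphs near zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the limiting adjacency spectrum of the Erdős–Rényi graph with average degree $c$. Coste and Salez proved that it has extended states at zero if $c>e$ and none if $c<e$, and left the case $c=e$ open. We show that at $c=e$ the mass of $\{0<|\lambda|\le\varepsilon\}$ is asymptotic to $(A/\log(1/\varepsilon))^{12}$, for an explicit constant $A$. In particular, there are extended states. The result holds, with an explicit exponent, for every critical unimodular Galton–Watson tree, which completes their classification. For $c<e$ we show that the same mass is $e^{-(\kappa+o(1))/\varepsilon}$ and we identify $\kappa$. The result for $c<e$ comes from a competition between the length of thin paths and the size of the marks along them, which Cai and Perarnau used to study stationary distributions of random digraphs.

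## 1 Introduction

### 1.1 The limiting spectral measure

Let $D$ be a non-negative integer random variable with finite mean $d$ and $\mathbb P(D\ge2)>0$. Put $\varphi(z)=\mathbb E z^D$ and $f=\varphi'/d$. In the *unimodular Galton–Watson tree*, the root has $D$ children and the offspring of every other vertex has generating function $f$.

Let $\mu$ be the expected spectral measure of its adjacency operator at the root. This symmetric measure is the limiting eigenvalue distribution of every sequence of finite graphs that converges locally to the tree [4, 9]. If $D$ is Poisson with mean $c$ we write $\mu_c$. This is the limit for the Erdős–Rényi graph $G(n,c/n)$.

The measure $\mu_c$ has an atom at every totally real algebraic integer [18]. It has a continuous part exactly when $c>1$ [6], and an absolutely continuous part when $c$ is large [2]. Its atom at zero was predicted by Bauer and Golinelli [3] and computed by Bordenave, Lelarge and Salez [5]. The size of this atom is not analytic at $c=e$, the threshold of the leaf removal algorithm of Karp and Sipser [14].

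This paper is about the mass next to that atom,
$$\mathcal N(\varepsilon):=\mu(\{\lambda:0<|\lambda|\le\varepsilon\}).$$
Following [9], we say that $\mu$ has *no extended states at zero* if $\mathcal N(\varepsilon)=o(\varepsilon)$, and that it has *extended states at zero* otherwise. Bauer and Golinelli predicted that such states appear at $c=e$. Coste and Salez [9] proved that they exist for $c>e$ and that $\mathcal N(\varepsilon)=o(\varepsilon^2)$ for $c<e$. They also decided the question for every $D$ outside a critical family. They left that family open, and with it the case $c=e$.

We settle the critical case and find the asymptotics of $\mathcal N$ there. We also find the exact exponential order of $\mathcal N$ for $c<e$.

### 1.2 Notation and results

Let $z_\star\in(0,1)$ be the solution of $z_\star=1-f(z_\star)$. Define
$$M(z):=\varphi(z)+(1-z)\varphi'(z)+\varphi(1-f(z))-1,\qquad \hat\nu:=f'(z_\star)^2 .$$
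Differentiation gives
$$M'(z)=\varphi''(z)U(z),\qquad U(z):=1-z-f(1-f(z)),\qquad U'(z_\star)=\hat\nu-1. \tag{1.1}$$
The criteria of [9] involve two conditions:

(i) $z_\star$ is the only maximiser of $M$ on $[0,1]$;

(ii) $\hat\nu\ne1$.

Coste and Salez proved that $\int_{\lambda\ne0}\lambda^{-2}d\mu<\infty$ if and only if both hold, and that there are extended states at zero if (i) fails. We call $D$ *critical* in the remaining case, where (i) holds and $\hat\nu=1$.

If $D$ is critical, then $M''(z_\star)=0$ by (1.1). As $M$ is analytic on $(0,1)$, there are $a>0$ and an integer $k\ge2$ with
$$M(z_\star)-M(z_\star+u)\sim au^{2k}\qquad(u\to0). \tag{1.2}$$
Also $f''(z_\star)>0$, since otherwise $f(z)=z$ and $M$ is constant. With $\zeta$ the Riemann zeta function, set
$$\chi:=\tfrac23\zeta(3)\varphi'''(z_\star),\qquad A:=\chi^{1/3}a^{-1/(2k)}\int_0^\infty\frac{dx}{(1+x^{2k})^{1/3}} .$$

**Theorem 1.1.** *If $D$ is critical, then as $\varepsilon\to0$,*
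$$\mathcal N(\varepsilon)\sim\left(\frac{A}{\log(1/\varepsilon)}\right)^{6k/(2k-3)} .$$
*In particular, $\mu_e$ has extended states at zero. In this case the exponent is $12$ and*
$$A=\Big(\frac{2\zeta(3)}3\Big)^{1/3}\,\frac{24^{1/4}}{e^{1/12}}\cdot\frac{\Gamma(1/4)\Gamma(1/12)}{4\,\Gamma(1/3)}\approx7.36 .$$

Together with [9], this gives a complete classification.

**Corollary 1.2.** *For every $D$, the measure $\mu$ has no extended states at zero if and only if (i) and (ii) both hold.*

Now let $D$ be Poisson with mean $c\in(0,e)$. Then (i) holds [9], and $\hat\nu=\gamma^2<1$, where $\gamma e^\gamma=c$. Let $\alpha$ be the mass at zero of the random spectral measure at the root. Let $B,B'$ be independent, each distributed as $1/\alpha$ given $\alpha>0$. For $y\ge0$, let $I_y$ be the large deviation rate function of $B+y^2B'$, and define
$$\theta(y):=\inf_{x>0}\frac{|\log\hat\nu|+I_y(x)}{x},\qquad \kappa:=\int_0^\infty\theta(y)\,dy. \tag{1.3}$$

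**Theorem 1.3.** *For $0<c<e$ we have $0<\kappa<\infty$, and $\mu_c$ satisfies $\varepsilon\log\mathcal N(\varepsilon)\to-\kappa$ as $\varepsilon\to0$.*

**Remark 1.4** (The two singularities). Theorem 1.1 shows that $\mu$, with its atom removed, is not Hölder continuous at zero for any exponent. The classical singularity of this kind is Dyson's $\log^{-2}(1/\varepsilon)$ law for disordered chains [11, 16]. Theorem 1.3 is a Lifshitz tail in the middle of the spectrum. For the Laplacian of $G(n,c/n)$, Lifshitz tails at the lower spectral edge were proved in [15, 13].

**Remark 1.5** (Series–parallel networks). The critical recursion below resembles the one for the random series–parallel graph of Hambly and Jordan [12]. There the logarithm of the resistance spreads as in a porous medium equation, and $\zeta(3)$ also appears [1, 8, 17]. This analogy guided Section 4, but we use no result from those papers.

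**Remark 1.6** (Scope). As in [9], the term "extended states" refers only to $\mathcal N$. We claim nothing about eigenvectors, and nothing new for $c>e$.

## 2 Outline of the proofs

Cai and Perarnau [7] determined the smallest stationary probability of the random walk on a sparse random digraph. In their argument, a quantity computed recursively on a branching tree is extreme when the recursion runs along one long path, the *spine*, whose vertices carry atypical *marks*. A spine of length $\ell$ costs $\hat\nu^\ell$, and marks with average $x$ cost $e^{-\ell I(x)}$. The cheapest price per unit of accumulated marks is therefore $\inf_x(|\log\hat\nu|+I(x))/x$.

For Theorem 1.3, we apply this idea to the resolvent near zero. Vertices have two types. The recursion adds values in series at one type and in parallel at the other. A large value survives a parallel step only if no small value joins it. This thinness costs a factor $\hat\nu$ for every two generations, and the marks are the contributions of the side branches.

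For $c<e$ and spectral parameter $\varepsilon$, a value $y/\varepsilon$ grows by about $B+y^2B'$ at each step of the spine. An eigenvalue below $\varepsilon$ appears when the value reaches infinity. Integrating the price over $y$ gives (1.3). Sections 3.3 and 3.4 prove matching bounds for this event.

At criticality the length of the spine is free to first order, and the marks that matter are branches with comparable values. These act in series and in parallel at the same rate. They cause no drift on the logarithmic scale, but they increase every power moment. Section 3.5 deduces that the tail exponent of the values is zero.

The logarithm of the resolvent at $\mathrm it$ then spreads over the interval $[-L,L]$, where $L=\log(1/t)$. Cramér's theorem is too coarse to describe this, and Section 4 replaces it by a conservation law. If $z_\star+u$ is the distribution function of that logarithm, the law reads
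$$F+au^{2k}\approx\chi\,(u')^3,$$
where $F$ is a smoothed version of $\mathcal N(t)$. The term $au^{2k}$ is what remains of the cost of thinness, and the right side is the effect of the marks. In Section 5 we integrate this relation and prove both theorems. Section 6 computes the constants in two examples.

## 3 Marked branching processes

### 3.1 Types

Let $T$ be a Galton–Watson tree with root $o$ and offspring generating function $f$. Let $\mu_v$ be the spectral measure at $v$ of the subtree formed by $v$ and its descendants. For $t>0$ put
$$s_v(t):=\int\frac{t}{t^2+\lambda^2}\,d\mu_v(\lambda).$$
As $t\downarrow0$, we have $ts_v(t)\downarrow\alpha_v:=\mu_v(\{0\})$ and $s_v(t)/t\uparrow\beta_v:=\int\lambda^{-2}d\mu_v\in(0,\infty]$. We omit the index when $v=o$.

**Theorem 3.1** ([5]; see [9, Sections 1–3.1]).

(a) *The adjacency operators of $T$ and of any unimodular random graph are almost surely essentially self-adjoint. With sums over the children $w$ of $v$,*
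$$\frac1{s_v}=t+\sum_ws_w,\qquad\frac1{\alpha_v}=1+\sum_w\beta_w,\qquad\frac1{\beta_v}=\sum_w\alpha_w. \tag{3.1}$$
*The same recursion holds at the root of the unimodular tree.*

(b) *$\mu(\{0\})=\max M$.*

(c) *Under (i), almost surely exactly one of $\alpha>0$ and $\beta<\infty$ holds. Their probabilities are $1-z_\star$ and $z_\star$.*

We call $v$ *positive* if $\alpha_v>0$ and *negative* if $\beta_v<\infty$. By (3.1), a vertex is negative exactly when it has a positive child.

Write $p\parallel q:=(1/p+1/q)^{-1}$. For a signed measure $\sigma$ on $[0,\infty]$, write $\sigma(g)=\int g\,d\sigma$. Let $\sigma^{+l}$ and $\sigma^{\parallel l}$ be the images of $\sigma^{\otimes l}$ under $p_1+\dots+p_l$ and $p_1\parallel\dots\parallel p_l$. Finally, put
$$\Delta g(p,q):=g(p+q)+g(p\parallel q)-g(p)-g(q).$$
Since $(p+q)(p\parallel q)=pq$, we have $\Delta g\ge0$ whenever $g$ is a convex function of $\log p$.

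### 3.2 The law of the marks

In Sections 3.2–3.4 the offspring is Poisson with mean $c<e$. The subtrees at the positive and at the negative children of a vertex then form independent Poisson processes, of total intensities $\gamma$ and $c-\gamma$. For a vertex $v$ of either type,
$$B_v:=1+\sum_{w\text{ negative child of }v}\beta_w$$
has the law of $B$.

Fix $K\ge1$. For $\varepsilon\ge0$ let $\Phi_\varepsilon(x,x'):=1/\max\{1/x-\varepsilon^2x',\,\varepsilon/K\}$. Consider the following recursion, where $b_v$ is defined for negative $v$ and $w$ runs over the children of $v$:
$$C_v=1+\sum_{w\text{ negative}}b_w,\qquad b_v=\Phi_\varepsilon\Big(\Big(\sum_{w\text{ positive}}1/C_w\Big)^{-1},\,C_v\Big). \tag{3.2}$$
As we shall see, this is the resolvent recursion at the real point $\varepsilon$, capped at $K/\varepsilon$. Iterating it from $b\equiv0$ gives an increasing sequence. For $\varepsilon>0$, its limit $(\bar b,\bar C)$ solves (3.2).

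To follow the laws, let $\mathfrak m$ be a measure of mass $c-\gamma$ on $[0,\infty)$. Let $C_0,C_1,\dots$ be independent, each equal to $1$ plus the sum of the points of a Poisson process with intensity $\mathfrak m$. Define
$$\mathcal T_\varepsilon\mathfrak m:=\sum_{l\ge1}\frac{\gamma^{l+1}}{l!}\,\mathbb P\big(\Phi_\varepsilon(C_1\parallel\dots\parallel C_l,\,C_0)\in\cdot\big). \tag{3.3}$$
This map preserves the stochastic order $\preceq$ and is weakly continuous in $(\varepsilon,\mathfrak m)$.

Put $\mathfrak o:=(c-\gamma)\delta_0$. Since $ce^{-\gamma}=\gamma$, the measure $\mathcal T_\varepsilon^n\mathfrak o$ is $c$ times the law of the $n$-th iterate at $o$, on the event that $o$ is negative. Likewise, $\mathfrak n:=c\,\mathbb P(\beta\in\cdot\,,\beta<\infty)$ is fixed by $\mathcal T_0$.

**Lemma 3.2.** (a) *We have $\mathcal T_0^n\mathfrak o\to\mathfrak n$. If $\mathfrak n\preceq\mathfrak m\preceq\mathcal T_0\mathfrak m$, then $\mathfrak m=\mathfrak n$.*

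(b) *The function $G(x):=\mathbb Ee^{xB}$ is finite for some $x>0$.*

*Proof.* (a) We use an exchangeability argument from [5]. By the Mecke formula,
$$1-\mathbb E[1/C_0]=\int\mathbb E\Big[\frac x{x+C_0}\Big]\,\mathfrak m(dx).$$
If we integrate against $\mathcal T_0\mathfrak m$ instead, exchangeability of $C_0,\dots,C_l$ gives the constant $\sum_{l\ge1}\gamma^{l+1}/(l+1)!$. So $\mathbb E[1/C_0]$ has the same value at all fixed points of $\mathcal T_0$, and at least that value if $\mathfrak m\preceq\mathcal T_0\mathfrak m$.

It is also strictly decreasing in $\mathfrak m$, which proves the second claim. The first follows in the same way, because $\mathcal T_0^n\mathfrak o$ increases to a fixed point below $\mathfrak n$.

(b) Let $G_n=\mathbb Ee^{xC_0}$ for $\mathfrak m=\mathcal T_0^n\mathfrak o$. For $l\ge2$ and $R>0$,
$$e^{x(C_1\parallel\dots\parallel C_l)}-1\le e^{xR}-1+(e^{xC_1}-1)\mathbf 1_{C_2>R}.$$
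Hence
$$\log G_{n+1}\le x+c(e^{xR}-1)+r(G_n-1),\qquad r:=\hat\nu+c\,\mathbb P(B>R).$$
Choose $R$ with $r<1$, and then $\delta>0$ with $r\delta<\log(1+\delta)$. For small $x>0$, induction gives $G_n\le1+\delta$. Now use (a). ∎

By Fenchel duality, (1.3) is equivalent to
$$\theta(y)=\max\{x\ge0:\ \hat\nu\,G(x)G(xy^2)\le1\}. \tag{3.4}$$
Thus $\theta$ is positive and non-increasing, and $\theta(1/y)=y^2\theta(y)$. Since $B\ge1$, we have $\theta(y)\le|\log\hat\nu|/(1+y^2)$. So $0<\kappa<\infty$.

### 3.3 Subcritical spines: a lower bound

A *spine* of length $\ell$ is a descending path $o=v_\ell,w_\ell,v_{\ell-1},\dots,v_1,w_1$ in which $w_i$ is the only positive child of $v_i$. Its *marks* are
$$X_1=B_{w_1},\qquad X_i=B_{w_i}-\beta_{v_{i-1}}\quad(i\ge2),\qquad Y_i=B_{v_i}.$$
A vertex has exactly one positive child with probability $\gamma e^{-\gamma}=\hat\nu/c$. By the Mecke formula, the expected number of spines of length $\ell$ with marks in a set $\mathcal A$ is
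$$c^{-1}\hat\nu^{\ell}\,\mathbb P\big((X_i,Y_i)_{i\le\ell}\in\mathcal A\big), \tag{3.5}$$
where on the right the marks are independent copies of $B$.

To a spine we attach the recursion
$$b_0=0,\qquad \frac1{b_i}=\frac1{b_{i-1}+X_i}-zY_i. \tag{3.6}$$
The spine is *$\varepsilon$-resonant* if, for $z=\varepsilon^2$, the right side is non-positive at some step.

**Proposition 3.3.** *An $\varepsilon$-resonant spine exists with probability at least $e^{-(\kappa+o(1))/\varepsilon}$.*

*Proof.* Fix $\delta>0$ with $1/\delta$ an integer, and put $y_j=j\delta$ for $0\le j<\delta^{-2}$. Choose $x_j\ge(1+y_j^2)\mathbb EB$ that attains the infimum in (1.3), for $y=y_j$, to within $\delta^2$.

Split the indices into consecutive blocks of lengths $\ell_j=\lceil\delta/(x_j\varepsilon)\rceil$, followed by a last block of length $\lceil\delta/\varepsilon\rceil$. Require that $X_i+y_j^2Y_i$ has average at least $x_j$ over block $j$. By Cramér's theorem [10, Corollary 2.2.19], this has probability $e^{-\ell_j(I_{y_j}(x_j)+o(1))}$. As $\theta$ is non-increasing, (3.5) is at least $e^{-(\kappa+O(\delta))/\varepsilon}$ for small $\varepsilon$.

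Such a spine is resonant. Otherwise all $b_i$ are positive and finite, and
$$b_i\ge b_{i-1}+X_i+(\varepsilon b_{i-1})^2Y_i.$$
By induction, $\varepsilon b_i\ge(j+1)\delta$ at the end of block $j$. So $1/b_i\le\delta\varepsilon$ just before the last block. Each step of that block lowers $1/b_i$ by at least $\varepsilon^2$, which is a contradiction.

It remains to pass from the expectation to the probability. By induction on $\ell$, there are at most $\beta_o$ spines of length $\ell$, and each has $\sum_iX_i=\beta_o$. By Lemma 3.2(b), the further requirement $\sum_iX_i\le\varepsilon^{-2}$ changes (3.5) by $e^{-\Omega(\varepsilon^{-2})}$. So we lose only a factor of order $\varepsilon^2$. Finally, let $\delta\to0$. ∎

### 3.4 Subcritical spines: an upper bound

**Proposition 3.4.** *For every $K\ge1$,*
$$\limsup_{\varepsilon\to0}\ \varepsilon\log\mathbb P(o\text{ is negative and }\bar b_o=K/\varepsilon)\le-\int_0^K\theta(y)\,dy .$$

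*Proof.* Fix $\tau\in(0,1)$. Put
$$V(y)=\tau\int_0^y\theta,\qquad\Lambda(x)=V(\varepsilon x)/\varepsilon,\qquad\theta_0=\tau\theta(0+).$$
Then $G(\theta_0)<\infty$ by (3.4). The function $\Lambda$ is concave, and hence subadditive. It satisfies $\Lambda(x)\le\theta_0x$, and $\Lambda(x)\to\theta_0x$ as $\varepsilon\to0$.

The symmetry of $\theta$ gives $V(y)+V(1/y)=\tau\kappa$. Therefore $V(1/(y-y')_+)-V(1/y)=V(y)-V((y-y')_+)\le V(y')$, and so
$$\Lambda(\Phi_\varepsilon(x,x'))\le\Lambda(x)+\Lambda(x'). \tag{3.7}$$

Let $\Gamma_n=\int_{(R,\infty)}e^{\Lambda}\,d(\mathcal T_\varepsilon^n\mathfrak o)$. We claim that, for suitable $\delta\in(0,1)$ and $R$, all small $\varepsilon$ satisfy $\sup_n\Gamma_n\le\delta$. By monotone convergence, the probability in the statement is then at most $c^{-1}e^{-V(K)/\varepsilon}$. Letting $\tau\to1$ gives the result.

Suppose the claim fails along a sequence $\varepsilon\to0$. Let $n=n(\varepsilon)$ be the first index with $\Gamma_{n+1}>\delta$, and put $\mathfrak m_\varepsilon=\mathcal T_\varepsilon^n\mathfrak o$. Since $\Gamma_n\le\delta$, these measures are tight. Along a subsequence they converge to some $\mathfrak m$, and $n$ is constant or tends to infinity.

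In both cases $\mathfrak m\preceq\mathfrak n$. In the first case, $\mathfrak m=\mathcal T_0^n\mathfrak o$. In the second, pass to the limit in $\mathcal T_\varepsilon^r\mathfrak o\preceq\mathfrak m_\varepsilon\preceq\mathcal T_\varepsilon\mathfrak m_\varepsilon$ for each fixed $r$, and apply Lemma 3.2(a).

We now compute $\Gamma_{n+1}$ from (3.3). Call a Poisson point *large* if it exceeds $R$. Let $C_j'$ be $C_j$ without its large points. For fixed $R$, each exponential moment of $C_j'$ is bounded uniformly in $\varepsilon$, which gives the uniform integrability needed below. Moreover, $\mathbb Ee^{xC_j'}\le G(x)+o(1)$ uniformly for $x\in[0,\theta_0]$.

We split according to the large points of $C_0,\dots,C_l$. The constants $c_1,c_2$ below do not depend on $R$ or $\delta$.

*No large point.* By (3.7) and $\mathcal T_0\mathfrak m\preceq\mathfrak n$, the contribution is at most $\int_{[R,\infty)}e^{\theta_0x}\mathfrak n(dx)+o(1)$. This integral tends to $0$ as $R\to\infty$, because $G(\theta_0)<\infty$.

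*One large point $x$, which lies in $C_1$, and $l=1$.* This is a step along a spine. Put $y=\varepsilon x\le K$. For bounded $C_0',C_1'$, concavity gives
$$\Lambda(\Phi_\varepsilon(x+C_1',C_0'))-\Lambda(x)\le\tau\theta(y)(C_1'+y^2C_0')+o(1),$$
uniformly in $y$. By (3.7), the left side never exceeds $\theta_0(C_0'+C_1')$. By Jensen's inequality and (3.4),
$$\hat\nu\, G(\tau\theta(y))\,G(\tau y^2\theta(y))\le\hat\nu^{1-\tau}.$$
The contribution is therefore at most $\hat\nu^{1-\tau}\delta+o(1)$.

*One large point, in any other position.* Some $C_j$ with $j\ge1$ has no large point, so the output is at most $\Phi_\varepsilon(C_j',C_0'+K/\varepsilon)$. This is $C_j'+o(1)$ for bounded $C_0',C_j'$. It is at most $2C_j'$ if $C_j'\le1/(4K\varepsilon)$ and $C_0'\le K/\varepsilon$, and so it never exceeds $4K^2(C_0'+C_j')$. The contribution is at most
$$c_1\mathfrak m_\varepsilon((R,\infty))+o(1)\le c_1e^{-\theta_0R}\delta+o(1).$$

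*Two or more large points.* By (3.7), the contribution is at most
$$(G(\theta_0)+o(1))^2\sum_{l\ge1}\frac{\gamma^{l+1}}{l!}\sum_{r\ge2}\frac{((l+1)\delta)^r}{r!}\le c_2\delta^2 .$$

Choose $\delta$ with $c_2\delta<(1-\hat\nu^{1-\tau})/2$, and then choose $R$ large. The four contributions add up to less than $\delta$, a contradiction. ∎

### 3.5 Critical spines

When $\hat\nu=1$, a step along the spine preserves every moment, and the comparison is decided by the marks.

**Proposition 3.5.** *If $D$ is critical, then for every $\vartheta>0$,*
$$\mathbb E[\beta^\vartheta;\beta<\infty]=\mathbb E[\alpha^{-\vartheta};\alpha>0]=\infty .$$

*Proof.* Let $\mathcal P_0$ and $\mathcal Q_0$ be the laws of $\beta$ and $1/\alpha$, restricted to finite values. Write $f(z)=\sum_lf_lz^l$. Theorem 3.1 gives
$$\mathcal P_0=\sum_{l\ge1}\frac{f^{(l)}(z_\star)}{l!}\mathcal Q_0^{\parallel l},\qquad\mathcal Q_0(g)=\sum_{l\ge0}f_l\,\mathcal P_0^{+l}(g(1+\cdot)). \tag{3.8}$$
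By the second identity, it suffices to treat $\mathcal P_0$. Since $f'(z_\star)=1$, the first identity gives $\mathcal P_0\ge\mathcal Q_0$. The second gives $\mathcal Q_0(p)=f(z_\star)+\mathcal P_0(p)$ for the first moments. Hence $\mathcal P_0(p)=\infty$.

Suppose that $\mathcal P_0(p^\vartheta)<\infty$ for some $\vartheta\in(0,1)$. We show that $\mathcal P_0(p^{4\vartheta/3})<\infty$. Repeating this step then contradicts $\mathcal P_0(p)=\infty$.

Let $g(p)=R\log(1+p^{3\vartheta}/R)$. This function is increasing, integrable and convex in $\log p$. It satisfies $g\le p^{3\vartheta}$ and $|g'''|=O(p^{3\vartheta-3})$. Here and below, implicit constants do not depend on $R$.

A third difference of $g$ with steps $p_1,p_2,p_3$, based at any $x\ge0$, is $O((p_1p_2p_3)^\vartheta)$. This follows by integrating $(x+x_1+x_2+x_3)^{3\vartheta-3}\le(x_1x_2x_3)^{\vartheta-1}$. Telescoping three times gives
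$$g\Big(\sum_ip_i\Big)=\sum_ig(p_i)+\sum_{i<j}\big[g(p_i+p_j)-g(p_i)-g(p_j)\big]+O\Big(\sum_{i<j<r}(p_ip_jp_r)^\vartheta\Big).$$
So (3.8) yields
$$\mathcal Q_0(g)\ge\mathcal P_0(g)+\tfrac12f''(z_\star)\iint\big[g(p+q)-g(p)-g(q)\big]\,d\mathcal P_0\,d\mathcal P_0-O(1),$$
$$\mathcal P_0(g)\ge\mathcal Q_0(g)+\tfrac12f''(z_\star)\,\mathcal Q_0^{\parallel2}(g).$$

The measure $\mathcal R=\mathcal P_0-\mathcal Q_0$ consists of the terms $l\ge2$ in (3.8). Since $(p_1\parallel\dots\parallel p_l)^{2\vartheta}\le(p_1p_2)^\vartheta$, we have $\mathcal R(p^{2\vartheta})<\infty$. Therefore
$$\mathcal P_0^{\parallel2}(g)-\mathcal Q_0^{\parallel2}(g)\le2\mathcal P_0(p^\vartheta)\mathcal R(p^{2\vartheta})=O(1).$$
Adding the two inequalities above now gives $\iint\Delta g\,d\mathcal P_0\,d\mathcal P_0=O(1)$.

As $\Delta g\ge0$, Fatou's lemma extends this bound to $g(p)=p^{3\vartheta}$. For that function, $\Delta g$ is continuous, strictly positive and homogeneous of degree $3\vartheta$. Hence $\mathcal P_0([2^r,2^{r+1}])^2=O(2^{-3\vartheta r})$, and $\mathcal P_0(p^{4\vartheta/3})<\infty$. ∎

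## 4 The critical recursion at intermediate scales

In this section $D$ is critical. For $t\in(0,1)$ put $L=\log(1/t)$, $s=s_o(t)$ and
$$F(t):=\int_{\lambda\ne0}\frac{t^2}{t^2+\lambda^2}\,d\mu>0 .$$
For $i\in\mathbb Z$ define
$$u_i:=\mathbb P(\log s\le i)-z_\star,\qquad m_i:=u_{i+1}-u_i,\qquad\eta_i:=\max_{j\in\mathbb Z}m_je^{-|i-j|/5}.$$
Asymptotic notation refers to an arbitrary sequence of pairs $(t,i)$ with $L-|i|\to\infty$. We have
$$u_i\to0,\qquad\eta_i\to0,\qquad te^{|i|}=O(\eta_i^5). \tag{4.1}$$
The first two claims follow from $\alpha/t\le s\le\beta t$ and Theorem 3.1(c). For the third, the limits $ts\to\alpha$ and $s/t\to\beta$ show that some $m_j$ is bounded below within distance $O(1)$ of each of $\pm L$.

**Proposition 4.1.** *We have $m_{i\pm1}=m_i+o(\eta_i)$ and*
$$F(t)+au_i^{2k}=\chi m_i^3+o(\eta_i^3).$$

### 4.1 A Taylor expansion

Call $g:[0,\infty]\to\mathbb R$ *smooth* if it is a smooth function of $p/(1+p)\in[0,1]$. Let $\|g\|$ be its $C^4$ norm in that coordinate. Then $|g^{(l)}(p)|=O(\|g\|(1+p)^{-l-1})$ for $1\le l\le4$.

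For a signed measure $\sigma$, we write $\sigma=O(\delta)$ if $|\sigma(g)|=O(\delta\|g\|)$ for all smooth $g$. Such bounds multiply when a product measure is applied to a fixed smooth function of several variables.

Let $\sigma$ have total mass zero, and put $S(p)=\sigma([0,p])$. We say that $\sigma$ has *size* $\eta$ if $|S(p)|\le\eta\max(p,1/p)^{1/5}$ on $(0,\infty)$. Integration by parts gives
$$\sigma^{+l}(g)=(-1)^l\int_{(0,\infty)^l}g^{(l)}(p_1+\dots+p_l)\prod_jS(p_j)\,dp_j. \tag{4.2}$$
For $l\le4$, the derivative in (4.2) is $O(\|g\|\prod_j(1+p_j)^{-5/4})$. So $\sigma^{+l}=O(\eta^l)$.

For a probability generating function $\psi(z)=\sum_r\psi_rz^r$ and a law $\mathcal P$, put $\psi_+(\mathcal P)=\sum_r\psi_r\mathcal P^{+r}$ and $\psi_\parallel(\mathcal P)=\sum_r\psi_r\mathcal P^{\parallel r}$. An empty parallel sum equals $\infty$.

**Lemma 4.2.** *Let $\mathcal P=z\delta_0+(1-z)\delta_\infty+\sigma$ be a probability measure, where $\sigma$ has size $\eta$ and $z$ lies in a fixed compact subset of $(0,1)$. For $1\le n\le4$,*
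$$\psi_+(\mathcal P)=\psi(z)\delta_0+(1-\psi(z))\delta_\infty+\sum_{l=1}^{n-1}\frac{\psi^{(l)}(z)}{l!}\sigma^{+l}+O(\eta^n).$$
*The same holds with $\parallel$ in place of $+$ and with $0$ and $\infty$ exchanged throughout.*

*Proof.* The second statement follows from the first by the map $p\mapsto1/p$. For the first, we may assume that $g(\infty)=0$ and $\|g\|\le1$. A dyadic partition of unity gives $g=\sum_Rg_R$ over $R=2,4,8,\dots$, where $g_R$ is supported in $[0,R]$ and $\|g_R^{(l)}\|_\infty=O(R^{-l-1})$ for $0\le l\le4$. By (4.2), uniformly in $x\ge0$,
$$\sigma^{+l}(g_R(x+\cdot))=O\big(R^{-1}(\eta R^{1/5})^l\big). \tag{4.3}$$
We show that the error for $g_R$ is $O(R^{-1}(\eta R^{1/5})^n)$. These errors sum to $O(\eta^n)$.

Fix $z_1<1$ larger than every admissible $z$. If $\mathcal P([0,R])>z_1$, then $\eta R^{1/5}$ is bounded below, and each term has the required size on its own.

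Otherwise, use the following polynomial identity in the convolution algebra of $[0,\infty)$, where $\mathcal P=z\delta_0+\sigma$:
$$\mathcal P^{*r}-\sum_{l<n}\binom rlz^{r-l}\sigma^{*l}=\sigma^{*n}*\sum_{j=0}^{r-n}\binom{r-1-j}{n-1}z^{r-n-j}\mathcal P^{*j}.$$
The last sum is a positive measure with mass at most $\binom rnz_1^{r-n}$ on $[0,R]$. Multiply by $\psi_r$, sum over $r$, and use (4.3) and $\psi^{(n)}(z_1)<\infty$. ∎

### 4.2 A conservation law

Write $u=u_i$, $\eta=\eta_i$, $z=z_\star+u$ and $w=1-f(z)$. Both $z$ and $w$ tend to $z_\star$. Let $\mathcal P$ and $\mathcal Q$ be the laws of $e^{-i}s$ and $e^{-i}/s$. Define $\sigma$ and $\tilde\sigma$ by
$$\mathcal P=z\delta_0+(1-z)\delta_\infty+\sigma,\qquad\mathcal Q=(1-w)\delta_0+w\delta_\infty+\tilde\sigma .$$
By (3.1), $\mathcal Q$ is $f_+(\mathcal P)$ shifted by $te^{-i}$. Likewise, $\mathcal P$ is $f_\parallel(\mathcal Q)$ with reciprocals shifted by $te^i$. Both shifts are $O(\eta^5)$ by (4.1).

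Fix a smooth non-increasing $h$ with $h=1$ on $[0,1]$ and $h=0$ on $[2,\infty]$. The measure $\sigma$ has size $O(\eta)$ by the definition of $\eta$.

The measure $\tilde\sigma$ also has size $O(\eta)$. To see this, rescale by any $R>0$ and apply Lemma 4.2 with $n=1$. The shift costs $O(\min(1,\eta^5/R))=O(\eta R^{-1/5})$, and we obtain
$$\mathcal Q(h(\cdot/R))=f(z)+O\big(\eta\max(R,1/R)^{1/5}\big).$$
The claim follows from $h(2\,\cdot/R)\le\mathbf 1_{[0,R]}\le h(\cdot/R)$.

Lemma 4.2 now gives
$$\tilde\sigma=f'(z)\sigma+\tfrac12f''(z)\sigma^{+2}+O(\eta^3), \tag{4.4}$$
$$\sigma=U(z)(\delta_0-\delta_\infty)+f'(w)\tilde\sigma+\tfrac12f''(w)\tilde\sigma^{\parallel2}+O(\eta^3). \tag{4.5}$$

Define
$$J(p,q):=\frac p{p+q}\big(h(p\parallel q)-h(p+q)\big),\qquad J_0(p,q):=J(p,q)-h(p\parallel q)+h(p).$$
Since $h$ is constant near $0$ and near $\infty$, its compositions with series and parallel sums are smooth. As $J$ vanishes near $(0,0)$ and $(\infty,\infty)$, both $J$ and $J_0$ are smooth on $[0,\infty]^2$. Put
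$$\mathcal C(\sigma):=\tfrac12(\sigma\otimes\sigma^{+2})(J_0)+\tfrac16(\sigma^{+3}-\sigma^{\parallel3})(h).$$

**Lemma 4.3.** *We have*
$$F(t)+au^{2k}=\varphi'''(z_\star)\,\mathcal C(\sigma)+o(\eta^3). \tag{4.6}$$
*Moreover, for every $g\in C_c^\infty(0,\infty)$,*
$$(\mathcal P\otimes\mathcal P)(\Delta g)=o(\eta^2). \tag{4.7}$$

*Proof.* Let $\Sigma$ be $t$ plus the sum of $D$ independent copies of $s$. By Theorem 3.1, $\mathbb E[t/\Sigma]=M(z_\star)+F(t)$. Let $s'$ be an independent copy of $s$. Singling out one summand of $\Sigma$ gives, for bounded $g$,
$$\mathbb E\Big[\Big(1-\frac t\Sigma\Big)g(\Sigma)\Big]=d\,\mathbb E\Big[\frac s{s+1/s'}\,g(s+1/s')\Big].$$
Apply this to $g(x)=h(e^{-i}x)$. Apply it also to $g(x)=h(e^{-i}/x)$, with $s$ and $s'$ exchanged. Subtracting the two identities gives
$$\mathbb E\Big[\frac t\Sigma\big(h(e^{-i}\Sigma)-h(e^{-i}/\Sigma)\big)\Big]=\mathbb Eh(e^{-i}\Sigma)-\mathbb Eh(e^{-i}/\Sigma)+d\,(\mathcal P\otimes\mathcal Q)(J).$$
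On the left, the difference of the two values of $h$ equals $1$ unless $t/\Sigma\le2te^{|i|}$. By (4.1),
$$M(z_\star)+F(t)=\varphi_+(\mathcal P)(h)-\varphi_\parallel(\mathcal Q)(h)+d\,(\mathcal P\otimes\mathcal Q)(J)+O(\eta^5). \tag{4.8}$$

By Lemma 4.2 and $\varphi'=d\cdot f$, up to errors $O(\eta^4)$,
$$\varphi_+(\mathcal P)(h)=\varphi(z)+d\big[f(z)\sigma+\tfrac12f'(z)\sigma^{+2}+\tfrac16f''(z)\sigma^{+3}\big](h),$$
$$\varphi_\parallel(\mathcal Q)(h)=1-\varphi(w)+d\big[f(w)\tilde\sigma+\tfrac12f'(w)\tilde\sigma^{\parallel2}+\tfrac16f''(w)\tilde\sigma^{\parallel3}\big](h).$$
The boundary values of $J$ are $J(0,q)=J(p,\infty)=0$, $J(\infty,q)=h(q)$ and $J(p,0)=1-h(p)$. Hence
$$(\mathcal P\otimes\mathcal Q)(J)=(1-z)f(z)+(1-z)\tilde\sigma(h)-f(z)\sigma(h)+(\sigma\otimes\tilde\sigma)(J).$$

In (4.8), the constant terms add up to $M(z)$ and the linear terms add up to $d\,U(z)\tilde\sigma(h)$. In the remaining terms we substitute (4.4).

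Since $J(p,q)+J(q,p)=h(p\parallel q)-h(p+q)$, we have $(\sigma\otimes\sigma)(J)=\frac12(\sigma^{\parallel2}-\sigma^{+2})(h)$. So the terms quadratic in $\sigma$ add up to
$$\tfrac d2f'(z)\big(1-f'(z)f'(w)\big)\sigma^{\parallel2}(h)=-\tfrac d2f'(z)U'(z)\,\sigma^{\parallel2}(h).$$

In the cubic terms, we may replace $z$ and $w$ by $z_\star$ at a cost of $o(\eta^3)$. They then add up to $d\,f''(z_\star)\,\mathcal C(\sigma)$. Here the term $h(p)$ in $J_0$ contributes nothing, because $\sigma^{+2}$ has total mass zero.

By (1.1) and (1.2), we conclude that
$$F(t)+(a+o(1))u^{2k}=\varphi'''(z_\star)\,\mathcal C(\sigma)+O\big(|u|^{2k-1}\eta+u^{2k-2}\eta^2\big)+o(\eta^3).$$
By Young's inequality and $2k>3$, the $O$-term is $o(u^{2k}+\eta^3)$. Since $F(t)>0$ and $\mathcal C(\sigma)=O(\eta^3)$, we get $u^{2k}=O(\eta^3)$, and (4.6) follows.

In particular, $U'(z)=O(u^{2k-2})=O(\eta^{3/2})$. Substituting (4.4) into (4.5) and testing against $g\in C_c^\infty(0,\infty)$ gives
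$$0=U'(z)\sigma(g)+\tfrac12f''(z_\star)(\sigma^{+2}+\sigma^{\parallel2})(g)+o(\eta^2).$$
The first term is $o(\eta^2)$. Also $(\sigma^{+2}+\sigma^{\parallel2})(g)=(\mathcal P\otimes\mathcal P)(\Delta g)$, because $\sigma$ has total mass zero and $\Delta g$ vanishes on the boundary of $[0,\infty]^2$. This proves (4.7). ∎

### 4.3 A rigidity lemma

Equation (4.7) says that the series and parallel effects balance. We show that this forces a uniform density on the logarithmic scale.

**Lemma 4.4.** *Let $\nu$ be a measure on $\mathbb R$ with $\nu([x,x+1])=O(e^{|x|/5})$. Suppose that*
$$\iint\Delta g(e^x,e^{x'})\,\nu(dx)\nu(dx')=0\qquad\text{for all }g\in C_c^\infty(0,\infty).$$
*Then $\nu$ is a multiple of Lebesgue measure.*

*Proof.* Write $x\oplus x'=\log(e^x+e^{x'})$ and $x\ominus x'=\log(e^x\parallel e^{x'})$. Define
$$q(x,x')=(x\oplus x')_++(x\ominus x')_+-x_+-x'_+ .$$
Then $q(x,x')=q(x',x)=q(-x,-x')$. For $x\le0$, we have $q=(x\oplus x')_+-x'_+$. It follows that $q(0,0)>0$ and
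$$|\partial_xq|\le e^{-|x|},\qquad\int|\partial_xq|\,dx=2\log(1+e^{-|x'|}),\qquad0\le q\le e^{-(|x|+|x'|)/2}. \tag{4.9}$$

The function $Q(y)=\iint q(x-y,x'-y)\,\nu(dx)\nu(dx')$ is continuous and non-negative. The hypothesis says that $Q''=0$ in the sense of distributions, so $Q$ is constant. As $q(0,0)>0$, the mass of $\nu$ on unit intervals is bounded, and $\nu=0$ if $Q=0$.

Otherwise choose $\rho>0$ with $\rho^2\iint q=Q$. Let $W$ be right-continuous with $dW=\nu-\rho\,dx$, and put $\omega=\nu+\rho\,dx$. For a function $H$ whose variation grows at most polynomially, define
$$\mathcal KH(y)=\iint q(x-y,x'-y)\,dH(x)\,\omega(dx').$$
By the symmetry of $q$ and the choice of $\rho$, we have $\mathcal KW=0$.

The derivative of $q(x-y,x'-y)$ in $y$ equals $1$ on $(x\ominus x',\min(x,x'))$. It equals $-1$ on $(\max(x,x'),x\oplus x')$, and $0$ elsewhere. By Fubini's theorem, $\mathcal KH$ is locally absolutely continuous, and for almost every $y$,
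$$(\mathcal KH)'(y)=\int\big[H(y+\iota(x'-y))-H(y)\big]\,\omega(dx'),\qquad\iota(r):=-\operatorname{sgn}(r)\log(1-e^{-|r|}).$$
The map $\iota$ is an involution with $|\iota'(r)|\ge e^{-|r|}$. Subtract $2W(y)(\mathcal KW)'(y)=0$ from this formula for $H=W^2$, and use $\omega\ge\rho\,dx$. This gives
$$(\mathcal KW^2)'(y)\ge\rho E(y),\qquad E(y):=\int(W(y+r)-W(y))^2e^{-|r|}\,dr. \tag{4.10}$$

Put $H_y(r)=(W(y+r)-W(y))^2$, which is $O(1+r^2)$ uniformly in $y$. Using $\mathcal KW=0$ and integrating by parts,
$$\mathcal KW^2(y)=-\iint\partial_rq(r,x'-y)\,H_y(r)\,dr\,\omega(dx').$$
By (4.9) and two applications of the Cauchy–Schwarz inequality,
$$|\mathcal KW^2(y)|=O\Big(\Big(\int H_y(r)^2e^{-|r|}dr\Big)^{1/2}\Big)=O\big(E(y)^{1/4}\big). \tag{4.11}$$

As $E$ is bounded, so is $\mathcal KW^2$. By (4.10), $\mathcal KW^2$ is non-decreasing and $E$ is integrable. By (4.11), the limits of $\mathcal KW^2$ at $\pm\infty$ are then both zero. So $\mathcal KW^2=0$, and $E=0$ almost everywhere. Thus $W$ is constant. ∎

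### 4.4 Finishing the proof of Proposition 4.1

The law of $\log s-i$, divided by $\eta$, has mass at most $e^{|l|/5}$ on $(l,l+1]$. It suffices to argue along a subsequence on which this measure converges vaguely.

The function $\Delta g$ is smooth and vanishes on the boundary of $[0,\infty]^2$, so $\Delta g(e^x,e^{x'})=O(e^{-|x|-|x'|})$. By (4.7) and Lemma 4.4, the limit is $\rho\,dx$ for some $\rho\ge0$. Hence $m_{i+l}/\eta\to\rho$ for each fixed $l$, which is the first claim.

Also $S(p)/\eta\to\rho\log p$. Integrating by parts as in (4.2) expresses $\mathcal C$ as a triple integral in $S$. By dominated convergence, $\mathcal C(\sigma)/\eta^3\to\rho^3\mathcal C_0$, where $\mathcal C_0$ is the value of that integral at $S=\log$. In view of (4.6), it remains to show that $\mathcal C_0=\frac23\zeta(3)$.

For $S=\log$, the integral (4.2) equals $-\int g'S_l$, where $S_l$ is the $(l-1)$-th derivative of the $l$-fold convolution of $\log$. With $\gamma_E$ Euler's constant, Laplace transforms give
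$$r\int_0^\infty e^{-rp}S_l(p)\,dp=(-\log r-\gamma_E)^l.$$
The logarithm of a standard exponential variable has first three cumulants $-\gamma_E$, $\zeta(2)$ and $-2\zeta(3)$. Therefore
$$S_2(e^x)=x^2-\zeta(2),\qquad S_3(e^x)=x^3-3\zeta(2)x+2\zeta(3).$$
For parallel sums, $S_3(p)$ is replaced by $-S_3(1/p)$. So the second term of $\mathcal C_0$ is
$$-\frac16\int_0^\infty h'(p)\big(S_3(p)+S_3(1/p)\big)\,dp=\frac23\zeta(3).$$

Since $J_0$ vanishes on the boundary of $[0,\infty]^2$, the first term of $\mathcal C_0$ is $\iint J_0(p,q)\log q\,\frac{dp}p\frac{dq}q$. Put
$$x=\log p,\qquad v=\frac p{p+q},\qquad \ell_1=-\log v,\qquad\ell_2=-\log(1-v),\qquad H(x)=h(e^x).$$
Then $\log q=x+\ell_1-\ell_2$ and
$$J_0=v\,[H(x)-H(x+\ell_1)]+(1-v)\,[H(x)-H(x-\ell_2)].$$
With $x_0=-\int xH'(x)\,dx$, we have $\int[H(x)-H(x+r)](x+r')\,dx=r(x_0+r')-r^2/2$. So the first term equals
$$\int_0^1\Big[\big(v\ell_1-(1-v)\ell_2\big)(x_0+\ell_1-\ell_2)-\frac{v\ell_1^2+(1-v)\ell_2^2}2\Big]\frac{dv}{v(1-v)} .$$
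By the symmetry $v\leftrightarrow1-v$, this is
$$\int_0^1\frac{\ell_1^2-2\ell_1\ell_2}{1-v}\,dv=2\zeta(3)-2\zeta(3)=0. \qquad∎$$

## 5 Spectral measures

### 5.1 Proof of Theorem 1.1

Proposition 4.1 is useful only where $\eta_i$ is comparable to $m_i$. Proposition 3.5 shows that this holds at all intermediate scales.

**Lemma 5.1.** *There is $R$ such that, for all small $t$, we have $\eta_i=m_i$ whenever $|i|\le L-R$.*

*Proof.* By Proposition 4.1, there is $R_0$ such that
$$m_{j\pm1}>m_j-(1-e^{-1/5})\eta_j\qquad\text{for }|j|\le L-R_0.$$
Suppose that some $j\ne i$ attains the maximum defining $\eta_i$. Then $\eta_j\le e^{|i-j|/5}\eta_i=m_j$. If $|j|\le L-R_0$, the neighbour $j'$ of $j$ towards $i$ has $m_{j'}>e^{-1/5}m_j$, contradicting maximality. So $|j|>L-R_0$.

Assume that $j<-L+R_0$. Then $\eta_i\le e^{-(i+L-R_0)/5}$. By Proposition 3.5 with $\vartheta=1/6$, there is a fixed $r>R_0$ with
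$$\mathbb P(r<\log\beta<r+2)>3e^{-(r-1-R_0)/5}.$$
Recall that $s/t\to\beta$. So for small $t$, some integer $l\in(-L+r-1,-L+r+2)$ satisfies $m_l>e^{-(l+L-R_0)/5}$. If $R\ge r+2$, then $i\ge l$, and this gives $\eta_i>e^{-(i+L-R_0)/5}$, a contradiction.

The case $j>L-R_0$ is the same, with $ts\to\alpha$ in place of $s/t\to\beta$. ∎

Write $F=F(t)$ and define
$$\Psi(u):=\int_0^u\Big(\frac{\chi}{F+av^{2k}}\Big)^{1/3}dv,\qquad\text{so that}\qquad\Psi(\infty)=A\,F^{-(2k-3)/(6k)} .$$
By Proposition 4.1 and Lemma 5.1, $F+au_i^{2k}\sim\chi m_i^3$ as $L-|i|\to\infty$.

The function $v\mapsto(F+av^{2k})^{1/(2k)}$ is Lipschitz, uniformly in $F$. Its value at $u_i$ has order $m_i^{3/(2k)}$, which is much larger than $m_i$. So the integrand of $\Psi$ is $(1+o(1))/m_i$ throughout $[u_i,u_{i+1}]$, and
$$\Psi(u_{i+1})-\Psi(u_i)\to1.$$

Given $\delta>0$, choose $R$ such that these increments lie within $\delta$ of $1$ for $|i|\le n:=\lfloor L-R\rfloor$. Then
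$$|\Psi(u_n)-\Psi(u_{-n})-2n|\le2\delta n.$$
By Proposition 3.5, the finite values of $\beta$ and of $1/\alpha$ are unbounded. So $u_n$ and $-u_{-n}$ stay above a positive constant as $t\to0$. Hence
$$\Psi(u_n)-\Psi(u_{-n})=2\Psi(\infty)+O(1).$$
As $\delta$ is arbitrary, $\Psi(\infty)\sim L$. That is,
$$F(t)\sim(A/L)^{6k/(2k-3)}.$$

Finally, for every $\delta>0$,
$$F(\delta\varepsilon)-\delta^2\le\mathcal N(\varepsilon)\le(1+\delta^2)F(\varepsilon/\delta).$$
The exponent $6k/(2k-3)$ is at most $12$, so the choice $\delta=\log^{-7}(1/\varepsilon)$ proves the theorem. The constants for $\mu_e$ are computed in Section 6. ∎

### 5.2 Proof of Theorem 1.3: the upper bound

In the Poisson case, $T$ is itself unimodular. Fix $K\ge1$. For adjacent vertices $v,w$, give the arc $v\to w$ the type that $v$ has when the tree is rooted at $w$. Call $v$ and $w$ *partners* if both arcs between them are positive.

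If $v\to w$ is positive, then no arc into $v$ is positive, except possibly $w\to v$. So each vertex has at most one partner.

Call $v$ *bad* if, with the root at $v$ or at a neighbour of $v$, it is negative and $\bar b_v=K/\varepsilon$. Let $\mathcal V$ consist of the bad vertices and their partners. By the mass transport principle,
$$\mathbb P(o\in\mathcal V)\le2(1+c)\,\mathbb P(o\text{ is negative and }\bar b_o=K/\varepsilon). \tag{5.1}$$
Delete all edges that meet $\mathcal V$. Let $\mu'$ be the expected spectral measure of the resulting unimodular forest.

We claim that $\mu'((0,\varepsilon))=0$. Every $w\in\mathcal V$ receives a positive arc. If $w\to v$ is positive, the arc received must be $v\to w$, so $v$ is the partner of $w$ and lies in $\mathcal V$. Thus, if $o\notin\mathcal V$, its component is obtained from $T$ by cutting off subtrees at negative vertices only.

Cut off also all negative vertices at depth at least $n$. This leaves a finite tree in which each negative vertex keeps all its positive children.

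On this tree, define $b_v$ and $C_v$ by (3.2), with $\lambda$ in place of $\varepsilon$ and with no cap. Let $R_v(\lambda)$ be the diagonal resolvent entry at $v$ of its subtree. The recursion $R_v=1/(\lambda-\sum_wR_w)$ gives, as rational functions,
$$R_v=\frac1{\lambda C_v}\quad(v\text{ positive}),\qquad R_v=-\lambda b_v\quad(v\text{ negative}).$$

No remaining vertex is bad. So for $0<\lambda\le\varepsilon$, induction from the leaves gives $0<b_v\le\bar b_v$. Hence $R_o$ has no pole in $(0,\varepsilon]$, and the spectral measure at $o$ has no mass there. By essential self-adjointness, these measures converge weakly as $n\to\infty$ to the spectral measure of the component. This proves the claim.

The distribution functions of $\mu$ and $\mu'$ differ by at most $2\mathbb P(o\in\mathcal V)$. For finite graphs, this is the rank inequality for symmetric matrices. It passes to $T$ by local convergence of $G(n,c/n)$ when the deleted set is defined by a rule of bounded radius. Approximating $\mathcal V$ in probability by such sets gives the general case.

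Therefore $\mu((0,\varepsilon))\le4\mathbb P(o\in\mathcal V)$. Use (5.1), Proposition 3.4 and the symmetry of $\mu$, and let $K\to\infty$. We obtain
$$\mathcal N(\varepsilon)\le e^{-(\kappa+o(1))/\varepsilon}. \tag{5.2}$$

### 5.3 Proof of Theorem 1.3: the lower bound

For negative $v$ and $z=-t^2$, put
$$\beta_v(z)=s_v(t)/t=\int(\lambda^2-z)^{-1}d\mu_v.$$
Define $B_v(z)$ from these functions as in Section 3.2. By (5.2), almost surely $\beta_v(z)$ has an asymptotic power series at $0$, with finite non-negative coefficients $\int\lambda^{-2n-2}d\mu_v$.

Along a spine, (3.1) reads
$$\beta_{v_i}(z)=\frac{B_{w_i}(z)}{1-zB_{v_i}(z)B_{w_i}(z)}.$$
Replacing the series of the side branches by their constant terms can only lower the coefficients. So $\beta_o(z)$ dominates, coefficient by coefficient, the function $b_\ell(z)$ defined by (3.6).

Let $\mathbf H$ be the $\ell\times\ell$ matrix with entries $\mathbf H_{ij}=X_j\sum_{r\ge\max(i,j)}Y_r$. It is self-adjoint and positive semi-definite for the inner product $\langle\psi,\psi'\rangle=\sum_iX_i\psi_i\psi_i'$. Let $\varrho$ be its largest eigenvalue.

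For $0\le z<1/\varrho$, put $\psi=(1-z\mathbf H)^{-1}\mathbf 1$ and $\psi_{\ell+1}=1$. Then
$$\psi_i-\psi_{i+1}=zY_i\sum_{j\le i}X_j\psi_j .$$
So the positive numbers $b_i=\sum_{j\le i}X_j\psi_j/\psi_{i+1}$ solve (3.6). Consequently, an $\varepsilon$-resonant spine has $\varrho\ge\varepsilon^{-2}$, and
$$b_\ell(z)=\sum_{n\ge0}z^n\langle\mathbf 1,\mathbf H^n\mathbf 1\rangle .$$

Since $X_i\ge1$, the unit Perron vector of $\mathbf H$ has entries in $[0,1]$. Its inner product with $\mathbf 1$ is therefore at least $1$, and $\langle\mathbf 1,\mathbf H^n\mathbf 1\rangle\ge\varrho^n$.

Apply Proposition 3.3 with $1/\varepsilon=x_n:=2n/\kappa$. This gives
$$\int_{\lambda\ne0}\lambda^{-2n-2}\,d\mu\ge x_n^{2n}e^{-\kappa x_n+o(n)}.$$
The function $x^{2n}e^{-\kappa x}$ has its maximum at $x_n$. So for fixed $\delta\in(0,1)$, by (5.2), the part of the integral with $1/|\lambda|\notin[(1-\delta)x_n,(1+\delta)x_n]$ is exponentially smaller than the right side. Hence
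$$\mathcal N\Big(\frac1{(1-\delta)x_n}\Big)\ge(1+\delta)^{-2n}e^{-\kappa x_n+o(n)}\ge e^{-(1+\delta)\kappa x_n+o(n)}.$$
As $\mathcal N$ is monotone and $\delta$ is arbitrary, the proof is complete. ∎

## 6 Explicit constants for particular degree distributions

Suppose that $\hat\nu=1$, and write $b_2=f''(z_\star)$ and $b_3=f'''(z_\star)$. Expanding $U$ gives
$$U(z_\star+u)=\Big(\frac{b_3}3-\frac{b_2^2}2\Big)u^3+O(u^4).$$
Also $\varphi''(z_\star)=d$. So if $D$ is critical and $3b_2^2>2b_3$, then
$$k=2,\qquad a=\frac{d\,(3b_2^2-2b_3)}{24},\qquad\chi=\frac23\zeta(3)\,d\,b_2 .$$
For $k=2$, the integral in the definition of $A$ equals $\Gamma(1/4)\Gamma(1/12)/(4\Gamma(1/3))$.

### 6.1 The Erdős–Rényi graph

The Poisson law with mean $e$ is critical [9]. Here $z_\star=1-1/e$, $d=b_2=e$ and $b_3=e^2$. Thus $a=e^3/24$ and $\chi=\frac23\zeta(3)e^2$, which gives the value of $A$ in Theorem 1.1.

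### 6.2 Percolation on a random cubic graph

Keep each edge of a random $3$-regular graph with probability $3/4$. Then
$$f(z)=\frac{(1+3z)^2}{16},\qquad z_\star=\frac59,\qquad\hat\nu=1,\qquad d=\frac94,\qquad b_2=\frac98 .$$
We have $U(z_\star+u)=-\frac12b_2^2u^3(1+b_2u/4)$ exactly, so (i) holds by (1.1). Theorem 1.1 applies with $a=729/2048$ and $\chi=27\zeta(3)/16$. It gives $\mathcal N(\varepsilon)\sim(A/\log(1/\varepsilon))^{12}$ with $A\approx6.38$.
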